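\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newcommand\fa{\mathfrak a}
\newcommand\fb{\mathfrak b}
\newcommand\fc{\mathfrak c}
\newcommand\ff{\mathfrak f}
\newcommand\fg{\mathfrak g}
\newcommand\fh{\mathfrak h}
\newcommand\fk{\mathfrak k}
\newcommand\fn{\mathfrak n}
\newcommand\fp{\mathfrak p}
\newcommand\ft{\mathfrak t}
\newcommand\fu{\mathfrak u}
\newcommand\fz{\mathfrak z}
\newcommand\fso{\mathfrak{so}}
\newcommand\fsu{\mathfrak{su}}
\newcommand\fsp{\mathfrak{sp}}
\newcommand\fspin{\mathfrak{spin}}
\newcommand\finf{\mathfrak{inf}}
\newcommand\stab{\mathfrak{stab}}
\newcommand\bbR{\mathbb R}
\newcommand\bbC{\mathbb C}
\newcommand\bbP{\mathbb P}
\newcommand\bbU{\mathbb U}
\newcommand\Weyl{\mathbb W}
\newcommand\Curv{\mathcal R}
\newcommand\SO{\mathrm{SO}}
\newcommand\Conf{\operatorname{Conf}}
\newcommand\pr{\operatorname{pr}}

\newtheorem{theorem}{Theorem}[section]
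\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\title[Symmetry groups of Weyl tensors and conformal structures]{The symmetry groups of Weyl tensors and of conformal structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the stabilizer algebras of Weyl tensors in Riemannian and Lorentzian signatures, in all dimensions $n\geq 4$. We also determine, in every signature, which actions of compact connected Lie groups on closed manifolds are the full connected symmetry group of a conformal structure. The proofs use the Casimir tensor of an action and a theorem of Olmos and Reggiani on naturally reductive spaces. They involve no enumeration of maximal subalgebras.
\end{abstract}

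\maketitle

\section{Introduction}

A symmetry of a conformal manifold $(M^n,[g])$, $n\geq4$, which fixes a point must preserve the Weyl tensor there. The algebra $\finf([g])$ of conformal vector fields is therefore constrained by the stabilizers in the space $\Weyl$ of algebraic Weyl tensors. This is the origin of the symmetry gap \cite{KT}. B.~Doubrov and D.~The \cite{DT} found the stabilizers of largest dimension in Riemannian and Lorentzian signatures, and with them the largest value of $\dim\finf([g])$ for non-flat structures. Behind this extremal problem lies a more basic one: {\em Which subalgebras are stabilizers of Weyl tensors, and which transformation groups are symmetry groups of conformal structures?}

We answer the first question in Riemannian and Lorentzian signatures. We answer the second for compact connected groups acting on closed manifolds, in all signatures. The same two exceptional cases appear in both answers.

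\begin{defn}
Let a Lie algebra $\fh$ act faithfully by Killing fields on a Riemannian manifold. A compact simple ideal of $\fh$ is {\em octonionic} if it is $\fg_2$ with generic isotropy algebra $\fsu(3)$, or $\fspin(7)$ with generic isotropy algebra $\fg_2$.
\end{defn}

For $\fh\subset\fso(n)$ acting on $\bbR^n$, this says that the ideal is the standard $\fg_2\subset\fso(B)$ or $\fspin(7)\subset\fso(B)$ for a subspace $B$ of dimension $7$ or $8$, and acts trivially on $B^\perp$ (Lemma \ref{L:oct}).

For $\phi\in\Weyl$, put $\stab(\phi)=\{X\in\fso(p,q)\mid X\cdot\phi=0\}$. When $\phi\neq0$, we call this a {\em Weyl stabilizer}. In Riemannian signature, these are the visible subalgebras of \cite{DT}. Given $\fh\subset\fso(n)$ with centralizer $\fc(\fh)$, let
\begin{equation}\label{E:t}
\ft(\fh)=\{z \mbox{ in the center of }\fc(\fh)\mid z\cdot\Weyl^\fh=0\}.
\end{equation}

\begin{theorem}\label{T:Riem}
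Let $n\geq4$ and let $\fh\subset\fso(n)$ be any subalgebra.
\begin{enumerate}
\item[(a)] $\fh$ annihilates no nonzero Weyl tensor if and only if it is one of
\[
\fso(n),\qquad \fso(n-1),\qquad \fg_2\ \ (n=7,8),\qquad \fspin(7)\ \ (n=8,9).
\]
\item[(b)] Suppose that $\fh$ has no octonionic ideal and is neither $\fso(n)$ nor $\fso(n-1)$. Then $\stab(\phi)=\fh+\ft(\fh)$ for generic $\phi\in\Weyl^\fh$.
\item[(c)] $\fh$ is a Weyl stabilizer if and only if it satisfies the hypotheses of {\rm(b)} and contains $\ft(\fh)$.
\end{enumerate}
\end{theorem}

Thus every semisimple subalgebra allowed by (b) is the derived algebra of a Weyl stabilizer. The last condition in (c) concerns only the center. Since $\fc(\fh)$ is a sum of algebras $\fso(m)$, $\fu(m)$ and $\fsp(m)$, this condition is void unless $\bbR^n$ has a summand of complex type, or a summand of real type with multiplicity two. For instance, every irreducible subalgebra of real or quaternionic type is a Weyl stabilizer, apart from $\fso(n)$, $\fg_2\subset\fso(7)$ and $\fspin(7)\subset\fso(8)$. On the other hand, $\fsu(m)\subset\fso(2m)$ is not one for $m\geq3$, because its invariant Weyl tensors are $\fu(m)$-invariant \cite[Appendix B]{DT}.

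In Lorentzian signature, write $\bbR^{1,n-1}=\langle\ell,\ell'\rangle\oplus\bbR^{n-2}$ with $\ell,\ell'$ null, and identify $v\in\bbR^{n-2}$ with the null rotation $\ell\wedge v$. For a Euclidean space $F$, let $\Curv(F)$ be the space of algebraic curvature tensors, and let $S_{21}F$ be the space of $3$-tensors of mixed symmetry.

\begin{theorem}\label{T:Lor}
Let $n\geq4$. In any signature, a reductive algebraic subalgebra of $\fso(p,q)$ is a Weyl stabilizer if and only if its compact form is one in $\fso(n)$. Up to conjugacy, the non-reductive Weyl stabilizers in $\fso(1,n-1)$ are exactly the following.
\begin{enumerate}
\item[(a)] $(\fso(n_1)\oplus\dots\oplus\fso(n_r))\ltimes\bbR^{n-2}$, where $r\geq2$, $n_i\geq1$ and $\sum n_i=n-2$.
\item[(b)] $(\ff\oplus\fso(E_1)\oplus\dots\oplus\fso(E_r))\ltimes E$, for orthogonal decompositions
\[
\bbR^{n-2}=E\oplus F,\qquad E=E_0\oplus E_1\oplus\dots\oplus E_r\neq0,\qquad \dim F\geq2,\quad r\geq 0.
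\]
Here $\ff\subset\fso(F)$ also acts on $E_0$, every irreducible summand of $E_0$ occurs in $F\oplus\Lambda^2F$, and two conditions hold:
\begin{enumerate}
\item[(i)] For each octonionic ideal $\fb\subset\fso(B)$ of $\ff\subset\fso(F)$, the $\ff$-modules $E_0$ and $\Lambda^2B$ have a common irreducible summand.
\item[(ii)] Let $z$ be in the center of the centralizer of $\ff$ in $\fso(F)$. If $z$ annihilates the $\ff$-invariants in $\Curv(F)\oplus S_{21}F\oplus S^2F$, and preserves every irreducible submodule of $F\oplus\Lambda^2F$ isomorphic to a summand of $E_0$, then $z\in\ff$.
\end{enumerate}
\end{enumerate}
\end{theorem}

Now let a compact connected group $H$ act effectively on a closed manifold $M^n$, with principal orbit $H/L$. Let $\ft(H)$ be the space of $H$-invariant vector fields which are tangent to the orbits, commute with all $H$-invariant vector fields, and preserve every $H$-invariant distribution on each principal orbit. It embeds in the center of the Lie algebra of $N_H(L)/L$ (Lemma \ref{L:t}). Call the action {\em exceptional} in the following two cases:
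\begin{itemize}
\item it is the standard action of $\SO(n+1)$ on $S^n$;
\item its principal orbits are isotropy irreducible hypersurfaces, and either $M/H$ is a circle or $H$ has a fixed point.
\end{itemize}

\begin{theorem}\label{T:groups}
Let $n\geq4$, and suppose that $H$ preserves some metric of signature $(p,q)$ on $M$. Then $H$ is the identity component of the conformal group of a metric of signature $(p,q)$ on $M$ if and only if the action is not exceptional, $\fh$ has no octonionic ideal, and $\ft(H)\subset\fh$.

If the first two of these conditions hold, there is an invariant metric $g$ of signature $(p,q)$ with $\finf([g])=\fh+\ft(H)$, and all these fields are Killing.
\end{theorem}

The conformal group of a closed Riemannian manifold is compact unless the manifold is conformal to the round sphere \cite{Obata,Ferrand}. So Theorem \ref{T:groups} describes all connected conformal groups of closed Riemannian manifolds of dimension $n\geq 4$, as transformation groups. For example, $\mathrm{Sp}(m)$ acting on $S^{4m-1}$, $m\geq2$, is such a group. The group $\mathrm{SU}(m)$ acting on $S^{2m-1}$, $m\geq3$, is not, since the Hopf field lies in $\ft(H)$.

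Let us compare these results with earlier work. For $n=4$, the Weyl stabilizers can be read off from the Petrov classification. In higher dimensions they are the starting data of the Cartan--Karlhede algorithm; see \cite{MCF} for $n=5$ and \cite{OPP} for a survey. For general $n$, those of largest dimension were found in \cite{KT,DT}. The absence of $\fg_2$-invariant Weyl tensors on $\bbR^7$ is in \cite{CI}. A complex Weyl tensor is a quadratic function on the minimal nilpotent orbit, so a subgroup with a dense orbit there fixes none. Such subgroups are studied in \cite{BK,Pan}. The related question of which simple groups stabilize a single polynomial is treated in \cite{GG}.

Every compact connected Lie group is {\em abstractly} an isometry group \cite{BD,SZ}. For a prescribed action, A.~Chirvasitu \cite{Ch1,Ch2} proved that a generic invariant Riemannian metric has no further isometries when the action is free and $\dim M/H\geq2$. His work also contains the idea of first forcing all symmetries to preserve the orbits, which we use. Theorem \ref{T:groups} allows any isotropy, cohomogeneity and signature, and controls conformal symmetries. Unlike \cite{Ch1,Ch2}, it concerns only the identity component.

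Our proofs rest on one observation. Each simple ideal $\fa\subset\fh$ has an $\fh$-invariant Casimir tensor, familiar from Cheeger deformations. A transformation preserving it maps $\fa$-orbits to $\fa$-orbits, isometrically for their normal homogeneous metrics. By \cite{OR}, such orbits have unexpected isometries only when they are round. This is the source of the two octonionic cases.

Two matters are left open. In Lorentzian signature, the algebra preserving $\phi$ {\em up to scale} exceeds $\stab(\phi)$ exactly when $\phi$ is an eigenvector of a boost with weight $1$ or $2$. Weight $2$ gives Theorem \ref{T:Lor}(a), but we do not list the stabilizers which occur in weight $1$. We also do not treat non-compact conformal groups, and in particular the Lorentzian Lichnerowicz conjecture.

Section \ref{S:Casimir} contains the two general tools. Theorems \ref{T:Riem}, \ref{T:Lor} and \ref{T:groups} are proved in Sections \ref{S:Riem}, \ref{S:Lor} and \ref{S:groups}, respectively. The one branching rule we need is derived in Appendix \ref{A:branch}.

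\medskip
{\bf Conventions:} Manifolds are smooth and connected. A superscript $\fh$ denotes the space of $\fh$-invariants. ``Generic'' means in a nonempty Zariski open subset, except that generic isotropy means principal isotropy. By $\fso(n-1)$ we mean the stabilizer of a nonzero vector. We identify a curvature tensor $R$ with the function $R(x,y)=R(x,y,x,y)$, which determines it. The identity component of the conformal group is $\Conf^0(g)$.

\section{Casimir tensors and generic stabilizers}\label{S:Casimir}

\subsection{Casimir tensors}

We begin with the linear form of an octonionic ideal.

\begin{lemma}\label{L:oct}
Let $\fb\subset\fso(V)$ be octonionic. Then $\fb$ is the standard $\fg_2\subset\fso(B)$ or $\fspin(7)\subset\fso(B)$ for a subspace $B\subset V$, and it acts trivially on $B^\perp$. Every $\fb$-invariant polynomial on $V\times V$ is $\fso(B)$-invariant.
\end{lemma}

\begin{proof}
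At a principal point $x$, the isotropy algebra $\fb_x$ acts irreducibly on the tangent space of the orbit and trivially on its normal space. The orbit is therefore totally umbilic, so it is a round sphere of dimension $6$ or $7$. Let $B$ be the direction space of its affine span. Then $B^\perp$ is a $\fb$-module on which $\fb_x$ acts trivially, and so the simple algebra $\fb$ acts trivially on it. The last assertion holds because $G_2$ and $\mathrm{Spin}(7)$ are transitive on orthonormal pairs in $B$.
\end{proof}

Let a compact simple Lie algebra $\fa$ act on a manifold, and let $\{e_i\}$ be an orthonormal basis for an invariant inner product on $\fa$. Regarding the $e_i$ as vector fields, define the {\em Casimir tensor}
\[
C_\fa=\sum_i e_i\otimes e_i .
\]
Its image at $x$ is the tangent space $\fa\cdot x$ of the orbit. On each orbit, it is dual to the normal homogeneous metric.

\begin{theorem}[Olmos--Reggiani {\cite[Thm.~1.1]{OR}}]\label{T:OR}
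Let $O$ be a compact, locally irreducible, naturally reductive space which is not isometric to a round sphere or a real projective space. Then the connected isometry group of $O$ equals the connected affine group of its canonical connection.
\end{theorem}

We apply this to a normal homogeneous space of a compact simple algebra $\fa$. Such a space is locally irreducible by a theorem of Kostant \cite[Chp.~X, \S5]{KN}. The transvection algebra of its canonical connection is an ideal of $\fa$, and so equals $\fa$. It is also an ideal of the affine algebra. Hence {\em $\fa$ is an ideal of the Killing algebra of $O$, unless $O$ is a round $S^k$ or $\bbR\bbP^k$.}

\begin{prop}\label{P:Casimir}
Let a compact connected group $K$ act effectively on a manifold, and let $\fh\subset\fk$ be a subalgebra without octonionic ideals. Suppose that $K$ preserves $C_\fa$ for each simple ideal $\fa\subset\fh$, and preserves $z\otimes z$ for each central $z\in\fh$. Then $\fh$ is an ideal of $\fk$.
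\end{prop}

\begin{proof}
If $X\in\fk$ preserves $z\otimes z$, then $[X,z]=0$ wherever $z\neq0$, and hence everywhere. So the center of $\fh$ is central in $\fk$.

Let $\fa\subset\fh$ be a simple ideal, and let $\fn$ be the semisimple ideal of $\fk$ that it generates. For $k\in K$ we have $C_{\mathrm{Ad}(k)\fa}=C_\fa$. Comparing images gives $\fn\cdot x=\fa\cdot x$ for all $x$. Choose a point $x$ which is principal for $\fa$ and at which no simple ideal of $\fn$ vanishes. Then $\fn$ acts faithfully on the $\fa$-orbit $O$ of $x$, by Killing fields of the normal metric. It suffices to show that $\fa$ is an ideal of the Killing algebra of $O$. Indeed, $\fa$ is then an ideal of $\fn$, and so of $\fk$.

By the discussion above, we may assume that $O$ is a round $S^k$ or $\bbR\bbP^k$. Then $\fa\subset\fso(k+1)$ is transitive on $S^k$, and $|\pr_\fa(x\wedge y)|^2$ is constant on orthonormal pairs $x,y$. The simple algebras transitive on spheres are \cite[7.13]{Besse}
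\[
\fso(k+1),\quad \fsu(2);\qquad \fg_2,\quad\fspin(7);\qquad \fsu(m)\ (m\geq3),\quad\fsp(m)\ (m\geq2),\quad\fspin(9).
\]
The first two are ideals of $\fso(k+1)$, and the next two are excluded by hypothesis. For the last three, the values of $|\pr_\fa(x\wedge y)|^2$ for $y$ tangent and normal to the Hopf fiber have ratio $2(m-1)/m$, $2$ and $4$, respectively. So these do not occur.
\end{proof}

\subsection{Generic stabilizers}

Proposition \ref{P:Casimir} controls the transformations which preserve {\em all} invariant tensors. We now pass to a {\em single} tensor. We treat two settings at once.
\begin{itemize}
\item[(W)] $\fg=\fso(n)$ with $n\geq4$, $\fh\subset\fg$ is any subalgebra, and $\bbU=\Weyl$.
\item[(M)] $\fg$ is the algebra of vector fields on a closed manifold $O$, $\fh\subset\fg$ is the Lie algebra of a compact connected transitive group, and $\bbU$ is the space of symmetric $2$-tensor fields. In this setting, the elements $u$ below are required to be Riemannian metrics.
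\end{itemize}
In both settings $\bbU^\fh$ is finite-dimensional. The centralizer $\fc(\fh)\subset\fg$ and the stabilizers $\stab(u)\subset\fg$ are Lie algebras of compact groups. If $u'$ is close to $u$, then $\stab(u')$ is conjugate to a subalgebra of $\stab(u)$. This follows from the slice theorem, which in setting (M) is due to Ebin \cite{Ebin}.

Call $u\in\bbU^\fh$ {\em regular} if $\dim\stab$ is constant near $u$ in $\bbU^\fh$. Regular elements are dense, by semicontinuity. Define $\ft(\fh)$ by \eqref{E:t}, with $\bbU$ in place of $\Weyl$.

\begin{lemma}\label{L:variation}
If $u\in\bbU^\fh$ is regular and $\fk=\stab(u)$, then $\bbU^\fh=\bbU^\fk+\fc(\fh)\cdot u$.
\end{lemma}

\begin{proof}
Let $v\in\bbU^\fh$. Write $v=v_0+Y\cdot u$ with $v_0\perp\fg\cdot u$ and $Y\perp\fk$. In setting (M), this is the $L^2$-decomposition of \cite{BE}. It is unique and $\fk$-equivariant, so $Y\in\fc(\fh)$.

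The spaces $\stab(u+tv)$ are the kernels of a smooth family of linear maps in (W), and of elliptic operators in (M). Their dimension is constant for small $t$, so they vary smoothly. Given $X\in\fk$, choose a smooth curve $X_t\in\stab(u+tv)$ with $X_0=X$. Differentiating gives $X\cdot v=-\dot X_0\cdot u$. Thus $X\cdot v_0=X\cdot v-[X,Y]\cdot u$ lies in $\fg\cdot u$. It is also orthogonal to $\fg\cdot u$, so it vanishes.
\end{proof}

\begin{prop}\label{P:generic}
Let $\fa$ be a maximal abelian subalgebra of $\fc(\fh)$, and put $\fh^+=\fh+\fa$. Suppose that $\fh^+$ is an ideal of $\{X\in\fg\mid X\cdot\bbU^{\fh^+}=0\}$. Then $\stab(u)=\fh+\ft(\fh)$ for some $u\in\bbU^\fh$.
\end{prop}

\begin{proof}
We have $\fc(\fh^+)=\fa\subset\fh^+$. Let $u^+$ be regular in $\bbU^{\fh^+}$. By Lemma \ref{L:variation}, $\stab(u^+)$ annihilates $\bbU^{\fh^+}$, so it contains $\fh^+$ as an ideal. The complementary ideal lies in $\fc(\fh^+)$ and is therefore zero. Thus $\stab(u^+)=\fh^+$.

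Now take $u$ regular in $\bbU^\fh$ and close to $u^+$. Then $\fk=\stab(u)$ contains $\fh$ and is conjugate to a subalgebra of $\fh^+$. Since $[\fh^+,\fh^+]=[\fh,\fh]$, we get $[\fk,\fk]=[\fh,\fh]$. Hence $\fk$ is spanned by $\fh$ and the center of $\fk$, and the latter lies in $\fc(\fh)$.

Let $z$ be central in $\fk$. By Lemma \ref{L:variation}, every nonzero eigenvalue of $z$ on $\bbU^\fh$ is an eigenvalue of $z$ on $\fc(\fh)$. Suppose that $z$ is not central in $\fc(\fh)$. Take an eigenvector $Y\in\fc(\fh)_\bbC$ with eigenvalue $i\alpha$, where $\alpha>0$ is maximal. We produce an eigenvector in $\bbU^\fh_\bbC$ with eigenvalue $2i\alpha$, which is a contradiction.

In setting (M), take the square of the $1$-form $u(Y,\cdot)$. In setting (W), take the Weyl part of the curvature tensor $R(x,y)=\langle Yx,y\rangle^2$. This Weyl part agrees with $R$ whenever $x,y$ span a totally null plane in $\bbC^n$. The bivectors of such planes span $\Lambda^2\bbC^n$ for $n\geq4$, so the Weyl part is nonzero.

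Thus $z$ is central in $\fc(\fh)$, and it then annihilates $\bbU^\fh$. This proves $\fk\subset\fh+\ft(\fh)$. The reverse inclusion is clear.
\end{proof}

\section{The Riemannian case}\label{S:Riem}

Let $V=\bbR^n$. Suppose that $B\subset V$ has dimension $b\geq2$ and codimension $b'\geq2$. Let $\phi_B$ be the curvature operator with eigenvalues
\[
\frac1{b(b-1)},\quad -\frac1{bb'},\quad \frac1{b'(b'-1)}\qquad\mbox{on}\qquad \Lambda^2B,\quad B\wedge B^\perp,\quad \Lambda^2B^\perp .
\]
It is trace-free. Its positive eigenspaces span the self-normalizing subalgebra $\fso(B)\oplus\fso(B^\perp)$, so
\begin{equation}\label{E:phiB}
\stab(\phi_B)=\fso(B)\oplus\fso(B^\perp).
\end{equation}

\begin{prop}\label{P:ideal}
Let $\fh$ be as in Theorem \ref{T:Riem}(b). Then $\fh$ is an ideal of $\fk=\{X\in\fso(n)\mid X\cdot\Weyl^\fh=0\}$.
\end{prop}

\begin{proof}
Assume first that $\fk$ preserves every nontrivial irreducible $\fh$-submodule of $V$. Let $\fa$ be a simple ideal or a central line of $\fh$, with orthonormal basis $\{e_i\}$. Then
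\[
R_\fa(x,y)=\sum_i\langle e_ix,y\rangle^2
\]
is an $\fh$-invariant curvature tensor, and $\fk$ annihilates its Weyl part. Its Ricci tensor $\sum_i|e_ix|^2$ is $\fh$-invariant and vanishes on $V^\fh$. The eigenspaces with nonzero eigenvalue are sums of nontrivial irreducible submodules, so $\fk$ annihilates the Ricci tensor too. Hence $\fk$ annihilates $R_\fa$. But $R_\fa(x,y)$ is the value of $\sum e_i\otimes e_i$ at the point $x$ on the covector $y$. Proposition \ref{P:Casimir} now shows that $\fh$ is an ideal of $\fk$. In particular, this holds whenever $\fh$ is irreducible and has no octonionic ideal.

It remains to verify the assumption for a proper nontrivial irreducible submodule $B$. If $\dim B\leq n-2$, it follows from \eqref{E:phiB}. Let $\dim B=n-1$. Since $\fh\neq\fso(B)$, we have $\dim B\geq4$.

We claim that $\fh$ annihilates a nonzero Weyl tensor on $B$. Otherwise the irreducible case shows that $\fh$ is a proper ideal of $\fso(B)$. Then $\dim B=4$ and $\fh=\fsu(2)$, which annihilates all self-dual or all anti-self-dual Weyl tensors. This proves the claim. Extend such a tensor by zero to $V$. By irreducibility its kernel is exactly $B^\perp$, so $\fk$ preserves $B$.
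\end{proof}

Given $\fh\subset\fso(V)$, let $\fh'$ be obtained by replacing each octonionic ideal $\fb\subset\fso(B)$ with $\fso(B)$. The other ideals of $\fh$ act trivially on $B$, because $B$ is absolutely irreducible. So $\fh'$ is a subalgebra without octonionic ideals, and it has the same centralizer as $\fh$. By Lemma \ref{L:oct},
\begin{equation}\label{E:same}
\fh\mbox{ and }\fh'\mbox{ have the same invariants in }\Curv(V),\ S_{21}V\mbox{ and }S^2V,
\end{equation}
since the elements of these spaces are determined by polynomials in two vectors.

\begin{proof}[Proof of Theorem \ref{T:Riem}]
(b) The algebra $\fh^+$ has the same simple ideals as $\fh$, so it also satisfies the hypotheses of (b). Propositions \ref{P:ideal} and \ref{P:generic} give one $\phi\in\Weyl^\fh$ with stabilizer $\fh+\ft(\fh)$. Every element of $\Weyl^\fh$ is annihilated by this algebra, so equality is a Zariski open condition.

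(a) By \eqref{E:same} and (b), $\Weyl^\fh\neq0$ unless $\fh'$ is $\fso(n)$ or $\fso(n-1)$. In those two cases there are no invariants, by \eqref{E:branch} with $\dim F=1$. They give the stated list.

(c) Sufficiency follows from (b). Necessity follows from (a), from \eqref{E:same}, and from the definition of $\ft(\fh)$.
\end{proof}

\section{The Lorentzian case}\label{S:Lor}

\subsection{Reductive stabilizers}

Let $\fh\subset\fso(p,q)$ be the Lie algebra of a reductive algebraic subgroup. Then $\fh_\bbC$ is conjugate to the complexification of a subalgebra of $\fso(n)$, its compact form. For $\phi\in\Weyl_\bbC^\fh$, the equality $\stab(\phi)=\fh_\bbC$ is a Zariski open condition. Both real forms of $\Weyl_\bbC^\fh$ are Zariski dense in it. This proves the first assertion of Theorem \ref{T:Lor}.

\subsection{Non-reductive stabilizers: necessity}

Suppose that $\fk=\stab(\phi)$ has a nonzero unipotent radical $E$. This radical fixes a unique null line, say $\bbR\ell$. Hence $\fk$ lies in the parabolic subalgebra
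\[
\fp_1=(\bbR\oplus\fso(n-2))\ltimes\bbR^{n-2},
\]
where $\bbR$ is spanned by the boost $\ell\wedge\ell'$, and $E=\fk\cap\bbR^{n-2}$. After a conjugation \cite{Mostow}, we have $\fk=\fh\ltimes E$ with $\fh\subset\bbR\oplus\fso(n-2)$. Let $F$ be the orthogonal complement of $E$ in $\bbR^{n-2}$, and put $A=\langle\ell,\ell'\rangle\oplus E$.

By Appendix \ref{A:branch}, there is an isomorphism of $\fso(E)\oplus\fso(F)$-modules
\begin{equation}\label{E:WE}
\Weyl^E\cong\Curv(F)\oplus S_{21}F\oplus S^2F\oplus\operatorname{Hom}(E,F\oplus\Lambda^2F)\oplus S^2_0E .
\end{equation}
We write its elements as $(R,T,\sigma,\iota,\tau)$. The summand $\Curv(F)$ has boost weight $0$ and is annihilated by $\fso(A)$. The summands $S_{21}F$ and $\operatorname{Hom}(E,\Lambda^2F)$ have weight $1$. The others have weight $2$.

If an element of $\fh$ had a nonzero boost component, then $\phi$ would have weight $0$. This would give $\fso(A)\subset\fk\subset\fp_1$, which is false. So $\fh$ is the stabilizer of $\phi$ in $\fso(E)\oplus\fso(F)$.

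If $\dim F\leq1$, then $\phi$ has weight $2$ and is annihilated by all of $\bbR^{n-2}$. Thus $F=0$ and $\phi=\tau\neq0$. The eigenspaces of $\tau$ give case (a).

Let $\dim F\geq2$. Split each eigenspace of $\tau$ orthogonally into irreducible $\fh$-modules. By Schur's lemma, the restriction of $\iota$ to each piece is either zero or a homothety onto its image. Let $E_1,\dots,E_r$ be the pieces of the first kind and $U_1,\dots,U_s$ those of the second. Put $E_0=\bigoplus U_i$.

Each $\fso(E_j)$ annihilates $\phi$, so it lies in $\fh$. The action of $\fh$ on $E_0$ is determined, through $\iota$, by its image $\ff\subset\fso(F)$. Hence $\fh=\ff\oplus\bigoplus\fso(E_j)$. Now let
\begin{equation}\label{E:fphi}
\ff_\phi=\{X\in\fso(F)\mid X\mbox{ annihilates }R,T,\sigma\mbox{ and preserves each }\iota(U_i)\}.
\end{equation}
Any $X\in\ff_\phi$ extends to an element of $\fh$: let it act on $U_i$ by $(\iota|_{U_i})^{-1}X\iota$, and on each $E_j$ by zero. Therefore $\ff_\phi=\ff$, and this implies (ii).

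Suppose that (i) fails for $\fb\subset\fso(B)$, and write $F=B\oplus F'$. Then
\[
F\oplus\Lambda^2F=\Lambda^2B\ \oplus\ B\otimes(\bbR\oplus F')\ \oplus\ (F'\oplus\Lambda^2F').
\]
Each $\iota(U_i)$ projects to zero in the first summand. If $\fb$ acts trivially on it, it lies in the third summand. Otherwise it lies in the second, and has the form $B\otimes U$ because $B$ is absolutely irreducible. In both cases $\fso(B)$ preserves it. By \eqref{E:same}, $\fso(B)\subset\ff_\phi=\ff$. This is impossible, since $\fb$ is an ideal of $\ff$.

\subsection{Non-reductive stabilizers: existence}

For (a), take $0\neq\tau\in S^2_0\bbR^{n-2}$ with eigenspaces of dimensions $n_1,\dots,n_r$. The corresponding Weyl operator has nonzero image in $\ell\wedge\bbR^{n-2}$, and this image determines the line $\bbR\ell$. So its stabilizer lies in $\fp_1$, where it is the stated algebra.

Now let the data of (b) be given, and split $E_0=\bigoplus U_i$ orthogonally into irreducible modules. Fix $\tau\in S^2_0E$ whose eigenspaces are exactly the $U_i$ and the $E_j$, $j\geq1$. Consider $\psi=(R,T,\sigma,\iota,\tau)$, where $R,T,\sigma,\iota$ are $\ff$-invariant, $T$ is trace-free, and $\iota$ vanishes on $E_1,\dots,E_r$. For generic such data, $\iota$ is injective on each $U_i$ and $\operatorname{tr}\sigma\neq0$. The stabilizer of $\psi$ in $\fso(E)\oplus\fso(F)$ is then $\ff_\psi\oplus\bigoplus\fso(E_j)$, with $\ff_\psi$ as in \eqref{E:fphi}.

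\begin{lemma}
For generic data, $\ff_\psi=\ff$.
\end{lemma}

\begin{proof}
Let $\fz$ be the center of the centralizer of $\ff$ in $\fso(F)$. We first show that generically $\ff_\psi\subset\ff'+\fz$. If $\dim F\geq4$ and $\ff'$ satisfies the hypotheses of Theorem \ref{T:Riem}(b), apply that theorem to the Weyl part of $R$. Otherwise $\ff'$ is $0$, $\fso(F)$ or $\fso(\dim F-1)$, and it is the stabilizer of a generic $\sigma$.

The $\ff$-modules $\fso(B)/\fb$ are nontrivial, irreducible and pairwise inequivalent. So a subalgebra between $\ff$ and $\ff'+\fz$ is spanned by $\ff$, some of the $\fso(B)$, and a subspace of $\fz$.

By (i), for each $B$ we can choose $\iota$ so that some $\iota(U_i)$ is a proper subspace of $\Lambda^2B$. This subspace is not $\fso(B)$-invariant. Hence $\fso(B)\not\subset\ff_\psi$ generically.

The spaces $\ff_\psi\cap\fz$ are isotropy algebras for a torus acting on a product of vector spaces and Grassmannians. They therefore take only finitely many values. Let $z\in\fz\setminus\ff$. By (ii), $z\notin\ff_\psi$ for some data, and hence for generic data. The restriction to trace-free $T$ does no harm here: if $z$ annihilates $(S^2F)^\ff$, it also annihilates $F^\ff$. Thus each of the finitely many values not contained in $\ff$ is generically avoided.
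\end{proof}

Fix such a $\psi$. It remains to remove any symmetries outside $(\fso(E)\oplus\fso(F))\ltimes E$. Formula \eqref{E:phiB} holds in any signature, by complexification. So $\phi_F$ has stabilizer $\fg_0=\fso(A)\oplus\fso(F)$, and $\mathbb T=\fso(1,n-1)\cdot\phi_F$ is isomorphic to $A\otimes F$. In \eqref{E:branch}, the only $\mathrm O(A)\times\mathrm O(F)$-submodule of this type is the trace part of $A\otimes S_{21}F$. Since $T$ is trace-free, $\psi$ lies in the invariant complement of $\mathbb T$.

Put $\phi=\phi_F+\varepsilon\psi$. Let $X=X_0+X_1$ annihilate $\phi$, where $X_0\in\fg_0$ and $X_1\in A\wedge F$. Projecting to $\mathbb T$ gives
\[
X_1\cdot\phi_F+\varepsilon\pr_{\mathbb T}(X_1\cdot\psi)=0 .
\]
For small $\varepsilon\neq0$ this forces $X_1=0$, and then $X_0\cdot\psi=0$. The component of $\psi$ in the trace part of $S^2_0A\otimes S^2F$ is a nonzero multiple of $\ell^2$. So $X_0$ annihilates $\ell$, and lies in $(\fso(E)\oplus\fso(F))\ltimes E$. Thus $\stab(\phi)$ is the algebra in (b), and Theorem \ref{T:Lor} is proved.

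\begin{example}
For $n=4$, the only non-reductive stabilizer is $\bbR^2$, from Petrov type N. For $n=5$ there are four: $\fso(2)\ltimes\bbR^3$ and $\bbR^3$ from (a), and $\fso(2)\oplus\bbR$ and $\bbR$ from (b). With $\ff=\fg_2$ and $F=\bbR^7$, the algebra $\fg_2\ltimes E$ is a Weyl stabilizer when $E$ is the $7$-dimensional module, but not when $E$ is trivial.
\end{example}

\section{Conformal groups of closed manifolds}\label{S:groups}

Let $H$ and $M$ be as in Theorem \ref{T:groups}. A principal orbit $O=H/L$ has an invariant neighbourhood $O\times D$, where $H$ acts trivially on the disc $D$. We call this a {\em tube}. Invariant tensors on $O$ extend to $M$ by means of a cutoff function on $D$.

\subsection{Necessity}

If $H=\Conf^0(g)$, then by averaging we may assume that $H$ preserves $g$. Every invariant symmetric $2$-tensor is a difference of two invariant Riemannian metrics. So a field which is Killing for all invariant Riemannian metrics is Killing for $g$, whatever its signature. The next three lemmas therefore show that the conditions of Theorem \ref{T:groups} are necessary.

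\begin{lemma}\label{L:t}
An invariant vector field lies in $\ft(H)$ if and only if it is Killing for every invariant Riemannian metric. Restriction to $O$ embeds $\ft(H)$ in the center of the Lie algebra of $N_H(L)/L$.
\end{lemma}

\begin{proof}
Suppose that $Z$ preserves all invariant symmetric $2$-tensors. Apply this to $fg$ for invariant functions $f$, to $Y\otimes Y$ for invariant vector fields $Y$, and to extensions of the orthogonal projections onto invariant distributions on a principal orbit. We find that $Z\in\ft(H)$.

Conversely, let $Z\in\ft(H)$. On a tube it commutes with the coordinate fields of $D$, so it comes from a single invariant field on $O$. Its flow on $O$ consists of right translations by $N_H(L)$, and these preserve a normal homogeneous metric. Every invariant symmetric tensor on $O$ is a combination of restrictions of this metric to invariant distributions. Thus $Z$ preserves all invariant symmetric tensors and $1$-forms on $O$. It therefore preserves all invariant metrics on the tube, and by density on $M$.

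Finally, if $Z$ vanishes on $O$, it vanishes on a tube. Being Killing, it is then zero.
\end{proof}

\begin{lemma}
If $\fh$ has an octonionic ideal $\fb$, then there are fields outside $\fh$ which are Killing for every invariant Riemannian metric.
\end{lemma}

\begin{proof}
The generic isotropy algebra is maximal in $\fb$. So each $\fb$-orbit is a point or is equivariantly covered by $S^k$, where $k=6$ or $7$. The covering is unique up to the antipodal map. Each $\xi\in\fso(k+1)$ therefore defines a vector field on every nontrivial orbit. Set it equal to zero at the fixed points.

A neighbourhood of a nontrivial orbit is covered by $S^k\times D$. There the field is smooth. It is also Killing, because isotropy irreducibility makes every invariant metric a warped product with round fibers. Near a fixed point the action is linear, and the field is linear by Lemma \ref{L:oct}. So $\fso(k+1)$ acts on $M$ by Killing fields. It is not contained in $\fh$, since $\fb$ is not an ideal of $\fso(k+1)$.
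\end{proof}

Suppose that the principal orbits are isotropy irreducible hypersurfaces. On the principal part, every invariant metric is then locally $\pm dt^2\pm f(t)^2g_O$, for a fixed normal metric $g_O$. By irreducibility, a non-principal orbit is either a fixed point or a one-sided hypersurface.

\begin{lemma}
If the action is exceptional, then $\finf([g])\neq\fh$ for every invariant metric $g$.
\end{lemma}

\begin{proof}
This is clear for $\SO(n+1)$ on $S^n$. If $M/H$ is a circle, then $f\partial_t$ is a global conformal field transverse to the orbits. If there is a fixed point, then $g$ is definite and the principal orbits are round spheres. So $g$ is conformally flat, and $\pi_1(M)$ has order at most two. By Kuiper's theorem \cite{Kuiper}, $M$ is conformal to $S^n$ or $\bbR\bbP^n$, and its conformal group is transitive.
\end{proof}

\subsection{Riemannian signature}

Assume from now on that the action is not exceptional and that $\fh$ has no octonionic ideal. Fix a principal orbit $O$. The group $H$ acts effectively on $O$, and the same ideals are octonionic for $O$ as for $M$.

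In setting (M), Proposition \ref{P:Casimir} applied to $\fh^+$ verifies the hypothesis of Proposition \ref{P:generic}. We obtain an invariant metric $g_O$ on $O$ whose Killing algebra is $\fh+\ft_O$. Here $\ft_O$ consists of invariant fields which preserve all invariant symmetric tensors and all invariant vector fields on $O$.

\begin{lemma}\label{L:vertical}
There is an invariant Riemannian metric $g$ on $M$, restricting to $g_O$ on $O$, such that $K=\Conf^0(g)$ is compact and preserves every $H$-orbit near $O$.
\end{lemma}

\begin{proof}
Start with any invariant extension $g$ of $g_O$. By \cite{Obata,Ferrand}, $K$ is compact unless $g$ is conformal to the round sphere. There are three cases.

\smallskip
(1) {\em The action is transitive.} Suppose that $g_O$ is conformal to the round sphere. The compact group $H$ then preserves a round metric in the class, so $g_O$ is itself round. This gives $\fh+\ft_O=\fso(n+1)$, and hence $\fh=\fso(n+1)$, which is excluded.

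\smallskip
(2) {\em The principal orbits are isotropy irreducible hypersurfaces.} Since the action is not exceptional, $M/H$ is an interval whose ends are one-sided hypersurfaces. The orbits become coorientable on a connected double cover $M'$. In particular $M$ is not a sphere, so $K$ is compact.

Write a $K$-invariant metric in the class as $dt^2+f^2g_O$. The form $\omega=f^{1-n}dt$ is harmonic on $M'$ and changes sign under the deck transformation. For a Killing field $X$ lifted from $M$, we have $d(\omega(X))=\mathcal L_X\omega=0$. So $\omega(X)$ is constant and odd, and hence zero. Thus $K$ preserves every orbit.

\smallskip
(3) {\em All other actions.} Let $x\in O$ have isotropy group $L$. Choose invariant functions $\rho=(\rho_1,\dots,\rho_c)$ which vanish on $O$ and whose differentials form an orthonormal basis of the conormal space at $x$. Put $\xi=d\rho_1(x)$. Either $c\geq2$ or $O$ is not isotropy irreducible, so $L$ acts reducibly on $\xi^\perp$. Hence there is an $L$-invariant trace-free symmetric form $h\neq0$ on $\xi^\perp$.

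We will modify $g$ near $O$ by terms $P(\rho)h'$, where $P$ is a polynomial vanishing at $0$ and $h'$ is an invariant extension of an $L$-invariant symmetric form on $T_xM$. A cutoff with small support keeps the metric positive definite, and $g|_O$ does not change.

Adding $\rho_1^2h$ changes $W_x(\cdot,\xi,\cdot,\xi)$ by a nonzero constant times $\frac{n-3}{n-2}h$. So we may assume that
\[
T=W_x(\cdot,\xi,\cdot,\xi)\neq0 .
\]
On the set $\{W\neq0\}$, the metric $\hat g=|W|_g\,g$ and its scalar curvature $s$ depend only on $[g]$.

Let $P$ be homogeneous of degree $d\geq5$, and add $P(\rho)T$ to $g$. The resulting change in $|W|^2$ vanishes to order $d-2$ at $x$. Its leading term is a nonzero multiple of $Q(\partial)P$, where
\[
Q(\eta)=\langle W_x(\cdot,\eta,\cdot,\eta),T\rangle
\]
is a quadratic form on the conormal space. The only fourth derivatives of $g$ in $s$ occur in the term $-(n-1)|W|^{-1}\Delta\log|W|$. So the change in $s$ vanishes to order $d-4$, and its leading term is a nonzero multiple of $\Delta Q(\partial)P$, with $\Delta$ now the Laplacian of $\bbR^c$.

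Since $Q(\xi)=|T|^2\neq0$, the homogeneous constant coefficient operator $\Delta Q(\partial)$ is nonzero. It therefore maps the homogeneous polynomials of degree $d$ onto those of degree $d-4$. Taking $d=5$, we arrange that $ds=0$ on $O$. Taking $d=6$, we then arrange that the Hessian of $s$ has distinct nonzero eigenvalues on the normal space of $O$.

The resulting metric is not conformally flat, so $K$ is compact. It preserves $\hat g$ and $s$. The orbit $O$ is a connected component of the critical set of $s$, so the connected group $K$ preserves $O$. Since $L$ acts trivially on the normal space, the unit eigenvectors of the Hessian extend to an $H$-invariant frame of the normal bundle. By connectedness, $K$ preserves this frame. The normal exponential map of $\hat g$ now shows that $K$ preserves each nearby orbit.
\end{proof}

\begin{prop}\label{P:Riem-groups}
The metric of Lemma \ref{L:vertical} satisfies $\finf([g])=\fh+\ft(H)$.
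\end{prop}

\begin{proof}
The principal orbits of $K$ and $H$ have the same dimension. So the two groups have the same orbits on the dense open set $M_0$ of points which are principal for both. Every $H$-invariant function is thus $K$-invariant.

This has two consequences. First, $K$ preserves some metric $e^{2f}g$, and $f$ is $H$-invariant, so $K$ preserves $g$. Second, $O$ is a principal orbit of $K$, so $K$ acts effectively on it. Restriction therefore embeds $\fk$ in $\fh+\ft_O$. It follows that $\fk$ is spanned by $\fh$ and by $H$-invariant fields $Z$ with $Z|_O\in\ft_O$.

Every orbit in $M_0$ has a neighbourhood which is $K$-equivariantly diffeomorphic to $O\times D$. There $Z$ acts on the first factor, where it preserves all $H$-invariant symmetric tensors and $1$-forms. So $Z$ preserves every $H$-invariant metric on $M_0$, and hence on $M$. Lemma \ref{L:t} gives $Z\in\ft(H)$, and also the inclusion $\ft(H)\subset\fk$.
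\end{proof}

\subsection{Arbitrary signature}

We change the signature by passing through complex metrics. Let $g_0$ be the Riemannian metric of Proposition \ref{P:Riem-groups}, and put $\fk=\fh+\ft(H)$. Let $g_1$ be an invariant metric of signature $(p,q)$, and set
\[
g(s)=g_0+sg_1,\qquad \Omega=\{s\in\bbC\mid g(s)\mbox{ is nondegenerate at every point}\}.
\]
Since $g_0$ is definite and $M$ is compact, $\Omega$ is open and contains $\bbC\setminus\bbR$, the origin, and all large real numbers. In particular $\Omega$ is connected.

The standard prolongation of the conformal Killing equation \cite{Geroch} identifies its solutions with the parallel sections of a connection on $TM\oplus\Lambda^2T^*M\oplus\bbR\oplus T^*M$. The coefficients of this connection are universal polynomials in the metric, its inverse and its derivatives. The derivation uses only nondegeneracy, so it applies to complex metrics and complex vector fields. We obtain connections $D(s)$ on the complexified bundle which depend holomorphically on $s\in\Omega$.

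The parallel sections of $D(s)$ correspond to the vectors fixed by its holonomy at a base point. For $s=0$, this space has complex dimension $\dim\fk$, and it is cut out by the holonomies of finitely many loops. These holonomies are holomorphic in $s$. Their common fixed space therefore has dimension at most $\dim\fk$ outside a discrete subset of $\Omega$.

Choose a large real $s$ outside that subset. Then $g(s)$ is an invariant metric of signature $(p,q)$, and $\dim\finf([g(s)])\leq\dim\fk$. By Lemma \ref{L:t}, all fields in $\fk$ are Killing for $g(s)$. Thus $\finf([g(s)])=\fh+\ft(H)$, and Theorem \ref{T:groups} is proved.

\appendix

\section{Branching rules}\label{A:branch}

Let $V=A\oplus F$ be an orthogonal decomposition with $\dim A\geq3$. The space $\Curv(V)$ is the Schur module of shape $(2,2)$, so
\begin{align*}
\Curv(V)\cong{}&\Curv(F)\oplus(A\otimes S_{21}F)\oplus(\Lambda^2A\otimes\Lambda^2F)\\
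&\oplus(S^2A\otimes S^2F)\oplus(S_{21}A\otimes F)\oplus\Curv(A).
\end{align*}
We have $\Curv(V)\cong\Weyl\oplus S^2V$ and $\Curv(A)\cong\Weyl(A)\oplus S^2A$, where $\Weyl(A)=0$ if $\dim A=3$. Also $S_{21}A\cong(S_{21}A)_0\oplus A$ and $S^2A\cong S^2_0A\oplus\bbR$, where the subscript $0$ denotes the trace-free part. Cancelling $S^2V\cong S^2A\oplus(A\otimes F)\oplus S^2F$ gives an isomorphism of $\mathrm O(A)\times\mathrm O(F)$-modules
\begin{equation}\label{E:branch}
\begin{split}
\Weyl\cong{}&\Curv(F)\oplus(A\otimes S_{21}F)\oplus(\Lambda^2A\otimes\Lambda^2F)\\
&\oplus(S^2_0A\otimes S^2F)\oplus((S_{21}A)_0\otimes F)\oplus\Weyl(A).
\end{split}
\end{equation}

Now let $A=\langle\ell,\ell'\rangle\oplus E$ be Lorentzian. Then $E$ is the nilradical of a parabolic subalgebra of $\fso(A)$. Its invariants in an irreducible $\fso(A)$-module form the eigenspace of highest boost weight:
\[
\begin{array}{|c|c|c|c|c|c|c|}\hline
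\mbox{Module} & \bbR & A & \Lambda^2A & S^2_0A & (S_{21}A)_0 & \Weyl(A)\\ \hline\hline
E\mbox{-invariants} & \bbR & \bbR\ell & \ell\wedge E & \bbR\ell^2 & \cong E & \cong S^2_0E\\ \hline
\mbox{Boost weight} & 0 & 1 & 1 & 2 & 2 & 2\\ \hline
\end{array}
\]
Substituting these into \eqref{E:branch} gives \eqref{E:WE}.

\begin{thebibliography}{99}

\bibitem{BD} E.~Bedford and J.~Dadok, \emph{Bounded domains with prescribed group of automorphisms}, Comment. Math. Helv. \textbf{62} (1987), 561--572.

\bibitem{BE} M.~Berger and D.~Ebin, \emph{Some decompositions of the space of symmetric tensors on a Riemannian manifold}, J. Differential Geom. \textbf{3} (1969), 379--392.

\bibitem{Besse} A.~Besse, \emph{Einstein manifolds}, Springer, 1987.

\bibitem{BK} R.~Brylinski and B.~Kostant, \emph{Nilpotent orbits, normality, and Hamiltonian group actions}, J. Amer. Math. Soc. \textbf{7} (1994), 269--298.

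\bibitem{Ch1} A.~Chirvasitu, \emph{Prescribed Riemannian symmetries}, SIGMA \textbf{17} (2021), 030.

\bibitem{Ch2} A.~Chirvasitu, \emph{Controlled Riemannian rigidity}, arXiv:2611.10854.

\bibitem{CI} R.~Cleyton and S.~Ivanov, \emph{Curvature decomposition of $G_2$-manifolds}, J. Geom. Phys. \textbf{58} (2008), 1429--1449.

\bibitem{DT} B.~Doubrov and D.~The, \emph{Maximally degenerate Weyl tensors in Riemannian and Lorentzian signatures}, Differential Geom. Appl. \textbf{34} (2014), 25--44; arXiv:1305.3499.

\bibitem{Ebin} D.~Ebin, \emph{The manifold of Riemannian metrics}, Proc. Sympos. Pure Math. \textbf{15}, Amer. Math. Soc., 1970, 11--40.

\bibitem{Ferrand} J.~Ferrand, \emph{The action of conformal transformations on a Riemannian manifold}, Math. Ann. \textbf{304} (1996), 277--291.

\bibitem{GG} S.~Garibaldi and R.~Guralnick, \emph{Simple groups stabilizing polynomials}, Forum Math. Pi \textbf{3} (2015), e3.

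\bibitem{Geroch} R.~Geroch, \emph{Limits of spacetimes}, Comm. Math. Phys. \textbf{13} (1969), 180--193.

\bibitem{KN} S.~Kobayashi and K.~Nomizu, \emph{Foundations of differential geometry}, Vol.~II, Interscience, 1969.

\bibitem{KT} B.~Kruglikov and D.~The, \emph{The gap phenomenon in parabolic geometries}, J. Reine Angew. Math. \textbf{723} (2017), 153--215.

\bibitem{Kuiper} N.~Kuiper, \emph{On conformally-flat spaces in the large}, Ann. of Math. \textbf{50} (1949), 916--924.

\bibitem{MCF} D.~McNutt, A.~Coley and A.~Forget, \emph{The Cartan algorithm in five dimensions}, arXiv:1704.03061.

\bibitem{Mostow} G.~D.~Mostow, \emph{Fully reducible subgroups of algebraic groups}, Amer. J. Math. \textbf{78} (1956), 200--221.

\bibitem{Obata} M.~Obata, \emph{The conjectures on conformal transformations of Riemannian manifolds}, J. Differential Geom. \textbf{6} (1971), 247--258.

\bibitem{OR} C.~Olmos and S.~Reggiani, \emph{The skew-torsion holonomy theorem and naturally reductive spaces}, J. Reine Angew. Math. \textbf{664} (2012), 29--53.

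\bibitem{OPP} M.~Ortaggio, V.~Pravda and A.~Pravdov\'a, \emph{Algebraic classification of higher dimensional spacetimes based on null alignment}, Classical Quantum Gravity \textbf{30} (2013), 013001.

\bibitem{Pan} D.~Panyushev, \emph{Projections of nilpotent orbits in a simple Lie algebra and shared orbits}, arXiv:2410.09876.

\bibitem{SZ} R.~Saerens and W.~Zame, \emph{The isometry groups of manifolds and the automorphism groups of domains}, Trans. Amer. Math. Soc. \textbf{301} (1987), 413--429.

\end{thebibliography}

\end{document}
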